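\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{rmk}{Remark}[section]
\newtheorem{eg}{Example}[section]
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Se}{\mathcal S_O^e}
\newcommand{\Sh}{\mathcal S_O^h}
\newcommand{\Sp}{\mathcal S_O^p}

\title{\large\bf A short proof of the criteria for orbits and tsectors\\
in irregular exceptional directions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zhang, Chen and Zhang used two Newton polygons to count the orbits and the
tangential sectors in an irregular exceptional direction of a full-null
degenerate singular point. We give a short, self-contained proof of their two
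main theorems. The sign of the relevant Lie-bracket is found from leading terms
along sequences, so that its Newton polygon is never computed. It follows that
the radius has at most one turning point on each orbit, which determines the
sectors. The remaining counts of orbits come from an estimate that improves
itself under integration. Two assertions of the original statements fail in
borderline cases; we give counterexamples and prove corrected versions. We also
decide the critical case that was left open.

\medskip
\noindent{\bf AMS (2020) subject classification:} 34A26; 34C05.
\end{abstract}

\tableofcontents

\section{Introduction}

Let the origin $O$ be an isolated singular point of a planar analytic system
\begin{equation}\label{sys}
\dot x=X(x,y),\qquad \dot y=Y(x,y).
\end{equation}
If the linear part at $O$ is not zero, the possible local phase portraits are
listed in textbooks (\cite{DLA,ZZF}). We consider the {\it full-null} case, in
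which the Taylor series of $(X,Y)$ starts in degree $m\ge2$. Unless $O$ is a
center or a focus, its neighborhood splits into finitely many sectors, each
bounded by two half-orbits tending to $O$ (\cite[pp.17--19]{DLA}). An
{\it elliptic} sector is filled with nested homoclinic loops. In a
{\it hyperbolic} sector the interior orbits pass by $O$ and leave in both time
directions. In a {\it parabolic} sector they tend to $O$ in one common time
direction and leave in the other. Bendixson (\cite{Ben}) bounded the numbers of
elliptic and hyperbolic sectors in terms of $m$, and Schecter and Singer
(\cite{SS}) treated the number of separatrices. Such bounds do not give the
numbers for a particular system.

In polar coordinates, after division by $\rho^{m-1}$, system \eqref{sys} becomes
\begin{equation}\label{polar}
\dot\rho=\rho H(\rho,\theta),\qquad \dot\theta=G(\rho,\theta),
\end{equation}
where $\rho^{m+1}H=xX+yY$ and $\rho^{m+1}G=xY-yX$. We assume $G\not\equiv0$ and
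$H\not\equiv0$. The functions $G_0:=G(0,\cdot)$ and $H_0:=H(0,\cdot)$ are not
both identically zero, and $G$ and $H$ have no common zero with small $\rho>0$.
A zero of $G_0$ is an {\it exceptional direction}. The classical theory
(\cite{Fro,SC,ZZF}) covers those at which $H_0\ne0$. Throughout this paper the
direction $\theta=0$ is {\it irregular}, that is,
\begin{equation}\label{irr}
G_0(0)=H_0(0)=0.
\end{equation}
Following \cite{ZCZ}, a sector is a {\it tsector} in this direction if its
intersection with every wedge $|\theta|<\delta$ contains a sector of the same
type. The three types are written e-, h- and p-tsector. Adjacent p-tsectors are
counted as one, and a p-tsector adjacent to an e-tsector is counted as part of
the latter. There are two questions.
\begin{description}
\item[Question 1:] {\it What is the number of half-orbits tending to $O$ with $\theta\to0$?}
\item[Question 2:] {\it What is the number of tsectors of each type in this direction?}
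\end{description}

One approach is to blow up the singular point. Berezovskaya (\cite{Ber}) and
Brunella and Miari (\cite{BM}) showed that a non-degenerate Newton principal
part determines the topological type of a non-monodromic point, and J.~Zhang
(\cite{Z}) recently used desingularization to study asymptotic expansions of
characteristic orbits. Another approach, due to Frommer (\cite{Fro}), compares
orbits with isoclines and power curves. It led to the Z-sectors of \cite{SC} and
the generalized normal sectors of \cite{TZ}.

Zhang, Chen and Zhang (\cite{ZCZ}) took the second approach and answered both
questions under explicit conditions on the Newton polygons of $G$ and $H$. Their
key observation is that these conditions make the Lie-bracket
$$
W:=G'_\theta H-GH'_\theta
$$
semi-definite. To prove this they develop a calculus of Newton polygons for
sums, products and derivatives, and compute the polygon of $W$ case by case.
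They then classify Z-sectors in four sign configurations. The hardest counts
require further comparisons between the polygons of $W$ and $H^2$.

In this paper we prove the two main theorems of \cite{ZCZ} under the same
hypotheses and without these computations. Two of the printed assertions are
false, so we prove them in corrected form; Remark~\ref{diff} lists every
difference. From \cite{ZCZ} we keep three ideas: cutting along $H=0$, using the
monotonicity of $G/H$ in $\theta$, and obtaining uniqueness from a bound on
$\partial_\theta(G/H)$. The dominance of vertex and edge terms is classical (see
\cite{Bru}), the use of power curves is Frommer's, and our shooting argument is
the simplest case of Wa\.zewski's principle (\cite{Waz}). The simplification
comes from the following three points.
\begin{itemize}
\item Where one monomial dominates in each of $G$ and $H$, the quotient
$\theta W/(GH)$ tends to the difference of their degrees in $\theta$.
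\item The critical points of $\rho$ along orbits are all maxima or all minima.
\item In the hardest case, a bound $\theta=O(\rho^\nu)$ on an orbit can be
integrated to give almost one more power of $\rho$.
\end{itemize}
No result of \cite{ZCZ} is used. Apart from elementary facts on power series and
differential equations, we need only the Implicit Function Theorem.

The theorems are stated in section~2. Section~3 finds the zeros of $G$ and $H$
and the sign of $W$. Section~4 contains the proofs, and section~5 the
counterexamples.

\section{Results in exceptional directions}

Write $\eta_O$ for the number in Question~1, with half-orbits counted as germs at
$O$. Write $\Se,\Sh,\Sp$ for the numbers in Question~2.

\subsection{Concepts on Newton polygon}

Let $F=\sum a_{i,j}\rho^i\theta^j$ be a nonzero convergent series with support
$\Delta(F):=\{(i,j):a_{i,j}\ne0\}$. Its {\it Newton polygon} $\mathcal N_F$ is
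the union of the compact faces of the convex hull of $\Delta(F)+\mathbb R_+^2$.
Put
$$
u(F,\nu):=\min_{(i,j)\in\Delta(F)}(i+\nu j)\quad(\nu\ge0),\qquad
K_\nu F(z):=\sum_{i+\nu j=u(F,\nu)}a_{i,j}z^j\quad(\nu>0).
$$
For $\nu>0$ the minimum is attained on a vertex or an edge of $\mathcal N_F$,
called the {\it $\nu$-component}. If it is an edge, $\nu$ is an
{\it edge weight} of $F$. Our weight $\nu$ corresponds to the slope
$\xi=-1/\nu$ in \cite{ZCZ}. Let $N(F)$ be the number of pairs $(\nu,c)$ such
that $c$ is a nonzero real root of $K_\nu F$, increased by $1$ if the last
(right-most) vertex of $\mathcal N_F$ has positive ordinate.

The first and last vertices of $\mathcal N_G$ are denoted by $(i_0,j_0)$ and
$(i_s,j_s)$, and their coefficients by $a_0$ and $a_s$. For $\mathcal N_H$ we
write $(\tilde i_0,\tilde j_0)$, $(\tilde i_s,\tilde j_s)$, $b_0$ and $b_s$. Set
$$
C_0:=(j_0-\tilde j_0)a_0b_0,\qquad \mu(\nu):=u(G,\nu)-u(H,\nu).
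$$
Let $\nu_1<\dots<\nu_p$ be the numbers that are edge weights of $G$ or of $H$,
and call every other positive rational number {\it regular}. The function $\mu$
is continuous and piecewise linear, with $\mu(0)=i_0-\tilde i_0$. At a regular
$\nu$ the $\nu$-components of $G$ and $H$ are vertices $(i,j)$ and
$(\tilde i,\tilde j)$, and $\mu'(\nu)=j-\tilde j$.

The edge weights common to $G$ and $H$ cut $(0,+\infty)$ into intervals
$I_0,\dots,I_r$, numbered from left to right. For $F=G,H$, let
$\Lambda_\varrho(F)$ be the set of $\nu$-components of $F$ for regular
$\nu\in I_\varrho$.

\subsection{Main theorems}

As in \cite{ZCZ}, we separate the {\it one-above case} {\bf(J1)}, where
$j_s+\tilde j_s>0$, from the {\it two-below case} {\bf(J2)}, where
$j_s=\tilde j_s=0$. The hypotheses in the first case are as follows.
\begin{description}
\item[(P1)] For $\varrho=0,\dots,r$, all ordinates in $\Lambda_\varrho(G)$ have
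one parity and all ordinates in $\Lambda_\varrho(H)$ have the other.
\item[(Q)] For $\nu=\nu_1,\dots,\nu_p$, the polynomial
$W_\nu:=(K_\nu G)'K_\nu H-K_\nu G\,(K_\nu H)'$ has no nonzero real root.
\end{description}

\begin{thm}\label{T1}
Assume \eqref{irr}, {\bf(J1)}, {\bf(P1)} and {\bf(Q)}.
\begin{description}
\item[(ia)] If $G_0\not\equiv0$ and $C_0<0$, then $\eta_O=N(G)$,
$\Sh=\max\{0,N(G)-1\}$ and $\Se=\Sp=0$.
\item[(ib)] If $G_0\not\equiv0$ and $C_0>0$, then $\Se=\max\{0,N(G)-1\}$ and
$\Sh=0$. Moreover, $\eta_O=0$ for $N(G)=0$ and $\eta_O=+\infty$ otherwise, while
$\Sp=1$ for $N(G)=1$ and $\Sp=0$ otherwise.
\item[(iia)] If $G_0\equiv0$ and $C_0<0$, then $\eta_O=N(H)+1$, $\Sh=N(H)$ and
$\Se=0$. There are two p-tsectors, which are adjacent, and so count as one,
exactly when $N(H)=0$.
\item[(iib)] If $G_0\equiv0$ and $C_0>0$, then $\Se=N(H)$ and $\Sh=0$. For
$N(H)=0$ we have $\eta_O=\Sp=1$. For $N(H)\ge1$ we have $\Sp=0$ and
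$\eta_O\in\{0,+\infty\}$, and $\eta_O=+\infty$ whenever $N(H)\ge2$.
\end{description}
In subcase {\bf(iib)} with $N(H)=1$, we have $\eta_O=0$ if and only if
$\tilde j_s>0$.
\end{thm}

The second case needs the following hypotheses.
\begin{description}
\item[(P2)] The requirement in {\bf(P1)} holds for $\varrho<r$. The ordinates in
$\Lambda_r(G)\setminus\{(i_s,0)\}$ are odd and those in $\Lambda_r(H)$ are even.
\item[(S)] Each of the two polygons has an edge. Let $(i_*,j_*)$ and
$(\tilde i_*,\tilde j_*)$ be the last but one points of
$\Delta(G)\cap\mathcal N_G$ and $\Delta(H)\cap\mathcal N_H$. Then $\Delta(G)$
has no point with $0<j<j_*$, and $\Delta(H)$ has no point with $0<j<\tilde j_*$.
\end{description}
Let $a_*$ and $b_*$ be the coefficients at these two points, and let $\nu_G$ and
$\nu_H$ be the weights of the last edges of $\mathcal N_G$ and $\mathcal N_H$.

\begin{thm}\label{T2}
Assume \eqref{irr}, {\bf(J2)}, {\bf(P2)}, {\bf(Q)}, {\bf(S)} and one of
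\begin{description}
\item[(H1)] $\nu_G>\nu_H$ and $j_*\le\tilde j_*$;
\item[(H2)] $\nu_G>\nu_H$, $j_*>\tilde j_*$, $\tilde j_*$ is odd and $a_*a_sb_*b_s<0$;
\item[(H3)] $\nu_G=\nu_H$ and $j_*<\tilde j_*$;
\item[(H4)] $\nu_G=\nu_H$, $j_*=\tilde j_*$ and $a_*b_s\ne a_sb_*$.
\end{description}
Then {\bf(ia)}, {\bf(ib)}, {\bf(iia)} and {\bf(iib)} hold. In subcase {\bf(iib)}
with $N(H)=1$, let $(\kappa,c)$ be the unique pair such that $c$ is a nonzero
real root of $K_\kappa H$.
\begin{description}
\item[(a)] If $\mu(\kappa)>\kappa$, then $\eta_O=+\infty$. This inequality holds
whenever $a_0a_s>0$ and $j_0>\tilde j_0$.
\item[(b)] If $\mu(\kappa)<\kappa$, then $\eta_O=0$.
\item[(c)] If $\mu(\kappa)=\kappa$, then $\eta_O=+\infty$ if and only if
$K_\kappa G(z)-\kappa zK_\kappa H(z)$ has a root strictly between $0$ and $c$.
\end{description}
\end{thm}

By {\bf(Q)}, the nonzero real roots of $K_\nu H$ are simple, so their number has
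the parity of the height of the $\nu$-component. Hence $\kappa$ is the weight of
the only edge of $\mathcal N_H$ whose end-points have ordinates of different
parity, which is how that edge is described in \cite{ZCZ}.

\begin{rmk}\label{diff}
These statements contain every assertion of \cite[Theorems~2.1 and 2.2]{ZCZ},
with the following changes.
\begin{enumerate}
\item In the last part of Theorem~\ref{T2}, it is asserted in \cite{ZCZ} that
$a_0a_s>0$ alone gives $\eta_O=+\infty$. This is false for $j_0<\tilde j_0$
(Example~\ref{E1}). The comparison of $\mu(\kappa)$ with $\kappa$, stated there
for $a_0a_s<0$, is valid for both signs.
\item In {\bf(ib)} with $N(G)=1$, the value printed in \cite{ZCZ} is $\Sp=0$.
The correct value is $1$ (Example~\ref{E2}).
\item In {\bf(iia)} with $N(H)=0$, the printed value $\Sp=2$ is the count before
the two adjacent p-tsectors are joined.
\item Result {\bf(c)} is new. This case is left undecided in
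\cite[Remark~2.2]{ZCZ}, where it is said to depend on terms above the polygons.
In fact only the $\kappa$-components matter.
\end{enumerate}
\end{rmk}

\section{Leading terms of analytic functions}

From now on the hypotheses of one of the two theorems are in force. Put
$\nu^*:=+\infty$ in case {\bf(J1)} and $\nu^*:=\nu_p$ in case {\bf(J2)}. In the
latter case $\nu^*=\nu_G$, so the last vertex of $\mathcal N_G$ is not a
$\nu$-component for any $\nu<\nu^*$. Thus {\bf(P1)} and {\bf(P2)} both give
\begin{equation}\label{odd}
\mu'(\nu)\ \text{ is odd for every regular }\nu<\nu^*.
\end{equation}
In particular, $j_0-\tilde j_0$ is odd and $C_0\ne0$.

\subsection{Dominant terms along a sequence}

For rational $\nu>0$ with denominator $q$, substitution in the series gives
\begin{equation}\label{scale}
\rho^{-u(F,\nu)}F(\rho,\rho^\nu z)=K_\nu F(z)+O(\rho^{1/q}).
\end{equation}
The left side is analytic in $(\rho^{1/q},z)$ near $\{0\}\times\mathbb R$. Hence
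\eqref{scale} is locally uniform in $z$ and may be differentiated in $z$. Put
$\nu_0:=0$ and $\nu_{p+1}:=+\infty$, and read $\rho^{+\infty}$ as $0$.

\begin{lm}\label{seq}
Every sequence of points $(\rho,\theta)\to(0,0)$ with $\rho>0$ and $\theta\ne0$
has a subsequence of one of the following types:
\begin{description}
\item[(E)] $\theta/\rho^{\nu_k}\to z\in\mathbb R\setminus\{0\}$ for some $1\le k\le p$;
\item[(V)] $\theta/\rho^{\nu_k}\to0$ and $\rho^{\nu_{k+1}}/\theta\to0$ for some $0\le k\le p$.
\end{description}
Consider a sequence of type {\bf(V)} and a regular $\nu\in(\nu_k,\nu_{k+1})$. If
$F\in\{G,H\}$ has $\nu$-component $(i,j)$ with coefficient $a$, then
\begin{equation}\label{vertex}
F=\rho^i\theta^j(a+o(1)),\qquad \theta F'_\theta=\rho^i\theta^j(ja+o(1)).
\end{equation}
Consequently, $GH\ne0$ eventually, and
\begin{equation}\label{logder}
\frac{\theta W}{GH}=\frac{\theta G'_\theta}{G}-\frac{\theta H'_\theta}{H}\to\mu'(\nu).
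\end{equation}
\end{lm}

\begin{proof}
Pass to a subsequence on which every $\theta/\rho^{\nu_k}$ has a limit in
$[-\infty,+\infty]$. If no limit is finite and nonzero, then {\bf(V)} holds for
the largest $k$ whose limit is $0$.

Let $(i',j')$ be another point of $\Delta(F)$. We have
$i'+\lambda j'\ge i+\lambda j$ for all finite $\lambda\in[\nu_k,\nu_{k+1}]$.
Therefore $\rho^{i'-i}|\theta|^{j'-j}$ is at most
$$
(|\theta|/\rho^{\nu_k})^{j'-j}\ \text{ if }j'>j,\qquad
\rho\ \text{ if }j'=j,\qquad
(\rho^{\nu_{k+1}}/|\theta|)^{j-j'}\ \text{ if }j'<j,
$$
where the last possibility does not occur for $k=p$. Thus every other monomial
of $F$ is $o(\rho^i\theta^j)$. A subset of $\mathbb Z_+^2$ has finitely many
minimal elements for the componentwise order, so a convergent series is a finite
sum of its own monomials multiplied by analytic functions. Applying this to
$F-a\rho^i\theta^j$ and to $\theta F'_\theta-ja\rho^i\theta^j$ gives
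\eqref{vertex}, and \eqref{logder} follows.
\end{proof}

\subsection{The number of real branches}

\begin{prop}\label{branch}
For $F\in\{G,H\}$, the zero set of $F$ in $\rho>0$ near $(0,0)$ consists of
$N(F)$ disjoint analytic graphs over $\rho$. There is one graph
$\theta\sim c\rho^\nu$ for each nonzero real root $c$ of each $K_\nu F$. The axis
$\theta=0$ is a further graph if the last vertex of $\mathcal N_F$ has positive
ordinate.
\end{prop}

\begin{proof}
A multiple root of $K_\nu F$ is a root of $W_\nu$. So by {\bf(Q)} each nonzero
real root $c$ is simple. By \eqref{scale} and the Implicit Function Theorem,
there is exactly one graph of zeros with $\theta/\rho^\nu$ near $c$. Suppose that
other zeros with $\theta\ne0$ accumulated at $(0,0)$. By \eqref{vertex} they
would contain a sequence of type {\bf(E)}, and by \eqref{scale} its limit $z$
would be a root of $K_{\nu_k}F$. This contradicts the uniqueness just obtained.
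Finally, $F(\rho,0)\equiv0$ exactly when the last vertex has positive ordinate;
otherwise $F(\rho,0)\ne0$ for small $\rho>0$.
\end{proof}

\subsection{The sign of the Lie-bracket}

\begin{prop}\label{sign}
$C_0W>0$ at all points near $(0,0)$ with $\rho>0$ and $\theta\ne0$.
\end{prop}

\begin{proof}
We first show that $W\ne0$ at such points. It suffices to show that $W$ is
eventually nonzero along every sequence of type {\bf(E)} or {\bf(V)}. For type
{\bf(E)}, with $\nu=\nu_k$, formula \eqref{scale} gives
$$
W=\rho^{u(G,\nu)+u(H,\nu)-\nu}\,(W_\nu(z)+o(1)),
$$
and {\bf(Q)} applies. For type {\bf(V)} with $\nu_k<\nu^*$, use \eqref{odd} and
\eqref{logder}.

There remains case {\bf(J2)} with $z:=\theta/\rho^{\nu_G}\to0$. By {\bf(S)},
every monomial $\rho^i\theta^j$ of $\theta G'_\theta$ has $j\ge j_*$, and it
satisfies $i+\nu_Gj\ge i_*+\nu_Gj_*=i_s$. As in Lemma~\ref{seq}, the term at
$(i_*,j_*)$ therefore dominates $\theta G'_\theta$, while $G\sim a_s\rho^{i_s}$.
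The same reasoning applies to $H$, since $\nu_H\le\nu_G$. With $A:=j_*a_*/a_s$
and $B:=\tilde j_*b_*/b_s$ we obtain
$$
\frac{\theta W}{GH}=(A+o(1))\,z^{j_*}
-(B+o(1))\,\big(z\rho^{\nu_G-\nu_H}\big)^{\tilde j_*}.
$$
The quotient of the second term by the first tends to $0$ under {\bf(H1)} or
{\bf(H3)}, and to $B/A\ne1$ under {\bf(H4)}. Under {\bf(H2)} we have
$K_{\nu_G}H=b_s$, so $W_{\nu_G}=b_s(K_{\nu_G}G)'$. This polynomial has even
degree by \eqref{odd} and has no nonzero real root, so its order $j_*-1$ at $0$
is even. Thus $j_*$ and $\tilde j_*$ are odd and $AB<0$, which makes the quotient
negative. In all four cases $W\ne0$.

It follows that $W$ has constant sign on each side of the axis. At $\rho=0$ the
analytic function $\rho^{-i_0-\tilde i_0}W$ equals
$C_0\theta^{j_0+\tilde j_0-1}(1+O(\theta))$. The exponent is even, so both signs
are that of $C_0$.
\end{proof}

\section{Proofs for main theorems}

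\subsection{Partition near the exceptional direction}

Put $\sigma:=\sgn C_0$ and $f:=G/H$. Fix any sufficiently small $\delta>0$, and
then a sufficiently small $\epsilon>0$. Propositions~\ref{branch} and \ref{sign}
hold in the rectangle $0<\rho\le\epsilon$, $|\theta|\le\delta$, and all branches
of $G=0$ and $H=0$ lie in $|\theta|<\delta/4$. We call the $N(H)$ branches of
$H=0$ {\it walls}. Off the walls, orbits are graphs of solutions of
\begin{equation}\label{ode}
\rho\,\frac{d\theta}{d\rho}=f(\rho,\theta).
\end{equation}
Since $f'_\theta=W/H^2$, the function $\sigma f$ is strictly increasing in
$\theta$ on every vertical segment that misses the walls. Locally uniformly on
$0<|\theta|\le\delta$, we also have
\begin{equation}\label{far}
f=\rho^{i_0-\tilde i_0}(\varphi(\theta)+O(\rho)),\qquad
\varphi(\theta)=\frac{a_0}{b_0}\theta^{j_0-\tilde j_0}(1+O(\theta))\ne0.
\end{equation}

If $G_0\not\equiv0$, then $i_0=0$, and we call the lines $\theta=\pm\delta$ the
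{\it sides}. If $G_0\equiv0$, then $i_0\ge1$ and $\tilde i_0=0$, so $f/\rho$ is
analytic near each point $(0,\theta_*)$ with $0<|\theta_*|\le\delta$. In that
case the {\it sides} are the solutions of \eqref{ode} through $(0,\pm\delta/2)$;
for small $\epsilon$ they stay in $\delta/4<|\theta|<\delta$.

The walls cut the region $\mathcal U$ between the sides into $N(H)+1$
{\it strips}. A strip is {\it active} if it contains a branch of $G=0$, or if
$G_0\equiv0$. A {\it tail} is a solution of \eqref{ode} that stays in one strip
for all small $\rho$, and a {\it $0$-tail} is a tail with $\theta(0+)=0$.

\begin{lm}\label{turn}
The function $\sigma f$ tends to $+\infty$ as a wall is approached from below,
and to $-\infty$ as it is approached from above. Orbits cross the walls
transversally, and at each crossing $\sigma\rho$ has a strict local maximum. An
orbit arc in $\mathcal U$ meets the walls at most once.
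\end{lm}

\begin{proof}
On a wall we have $\dot\rho=0$ and $\dot\theta=G\ne0$. This gives transversality
and $|f|\to\infty$, and monotonicity gives the signs of the limits. Thus
$\sigma H$ has the sign of $G$ just below the wall and the opposite sign just
above it. Whether the orbit crosses upwards ($G>0$) or downwards ($G<0$),
$\sigma\dot\rho$ changes from positive to negative. Between two crossings
$\sigma\rho$ would have a local minimum, which would have to lie on a wall. This
is impossible.
\end{proof}

Hence $\eta_O$ is the number of $0$-tails, and every sector lying in a thin wedge
is bounded by tails.

\begin{lm}\label{tail}
The active strips are consecutive, and all tails lie in them. Their number is
$$
n:=\begin{cases}N(G)&\text{if }G_0\not\equiv0,\\ N(H)+1&\text{if }G_0\equiv0.\end{cases}
$$
Every tail has a limit $\theta(0+)$, and this limit is $0$ if $G_0\not\equiv0$.
\end{lm}

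\begin{proof}
Let $G_0\equiv0$. All strips are active. If a tail accumulates at $(0,\theta_*)$
with $\theta_*\ne0$, it is the solution through that regular point. Otherwise it
is a $0$-tail.

Let $G_0\not\equiv0$. By monotonicity a strip contains at most one branch of
$G=0$, and by Lemma~\ref{turn} a strip between two walls contains one. So there
are $N(G)$ active strips, and they are consecutive. In an inactive strip $f$ is
monotone in $\theta$ and has constant sign, so $|f|$ is smallest on a side. By
\eqref{far}, $|d\theta/d\ln\rho|$ is then bounded below by a positive constant,
and no tail exists. For any $0<\delta'<\delta$ and small $\rho$, such a bound
also holds in each of the bands $\delta'\le\pm\theta\le\delta$, and $f$ has
constant sign in each. A tail must therefore leave these bands and cannot return.
As $\delta'$ is arbitrary, it is a $0$-tail.
\end{proof}

\subsection{Proofs of main theorems}

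We prove Theorems~\ref{T1} and \ref{T2} together. Unless stated otherwise,
solutions of \eqref{ode} are followed in the direction of decreasing $\rho$.

\medskip\noindent
{\bf Step 1:} {\it Subcases {\bf(ia)} and {\bf(iia)}, where $C_0<0$.}

We show that each active strip contains exactly one $0$-tail. Since $f$ decreases
in $\theta$, the gap between two solutions in a strip grows as $\rho$ decreases.
So there is at most one.

For existence, start solutions on the segment $\rho=\epsilon$ of the strip. Let
$A^+$ be the set of initial points whose solution exits through the upper
boundary or is a tail with positive limit. Define $A^-$ in the same way with the
lower boundary and negative limits. These sets are disjoint. They are open,
because exits are transversal and nonzero limits occur only at regular points of
\eqref{ode}. Moreover, $A^+$ contains all points near the upper end of the
segment:
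\begin{itemize}
\item if that end is on a wall, because nearby orbits cross the wall at a minimum
of $\rho$;
\item if it is on a side and $G_0\not\equiv0$, because the side lies above a zero
of $f$, so that $f<0$ there;
\item if it is on a side and $G_0\equiv0$, by continuous dependence on initial
data.
\end{itemize}
Likewise $A^-\ne\emptyset$. The segment is connected, so some point lies in
neither set. By Lemma~\ref{tail} its solution is a $0$-tail. Thus $\eta_O=n$.

A solution lying between two consecutive $0$-tails cannot be a tail, since it
would be another $0$-tail. So it reaches the wall between them and crosses it,
after which $\rho$ increases to $\epsilon$. The two $0$-tails therefore bound an
h-tsector, and there are $\max\{0,n-1\}$ of these. If $G_0\not\equiv0$, there are
no other tails and hence no other tsectors. If $G_0\equiv0$, the region between
each extreme $0$-tail and the neighboring side is filled with tails. These two
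regions are parabolic sectors, and they are tangential because $\delta$ can be
decreased at will. They are adjacent exactly when $n=1$. This proves {\bf(ia)}
and {\bf(iia)}.

\medskip\noindent
{\bf Step 2:} {\it Subcases {\bf(ib)} and {\bf(iib)}, where $C_0>0$.}

Every solution in an active strip is now a tail. It cannot reach a wall, because
$\rho$ is maximal at a crossing. It cannot reach a side either. Indeed, for
$G_0\equiv0$ the sides are solutions, and for $G_0\not\equiv0$ we have $f>0$ on
the upper side and $f<0$ on the lower side whenever they bound an active strip.

Consequently, the orbit through a point of a wall between two active strips
consists of two tails and is a homoclinic loop. A solution inside this loop,
followed with increasing $\rho$, must reach the same wall, so it lies on a
smaller loop. Thus the loop bounds an elliptic sector, which is tangential
because $\delta$ can be decreased at will. Conversely, $\rho$ has a maximum on
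any loop in $\mathcal U$, so the loop crosses exactly one wall, and both adjacent
strips are active. Hence $\Se=\max\{0,n-1\}$.

An orbit passing close to $O$ in a hyperbolic sector would have a local minimum
of $\rho$, so $\Sh=0$. The remaining tails in each active strip form parabolic
sectors. If $n\ge2$, each of these is adjacent to an e-tsector and is absorbed by
it. If $n=1$, they form one p-tsector. If $n=0$, there are no tails.

For $G_0\not\equiv0$ all tails are $0$-tails, which completes {\bf(ib)}. For
$G_0\equiv0$ and $N(H)\ge2$, a strip between two walls is filled with $0$-tails,
so $\eta_O=+\infty$.

\medskip\noindent
{\bf Step 3:} {\it The number $\eta_O$ in subcase {\bf(iib)} with $N(H)\le1$.}

The reflection $\theta\mapsto-\theta$ replaces $(G,H)$ by
$(-G(\rho,-\theta),H(\rho,-\theta))$. It preserves the hypotheses, $C_0$, $\mu$
and the root condition in {\bf(c)}. So we may assume that no wall lies in
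$\theta<0$. For regular $\nu<\nu^*$ and small $\rho$, formulas \eqref{scale} and
\eqref{logder} together with $W>0$ give
\begin{equation}\label{test}
f(\rho,\pm\rho^\nu)=O(\rho^{\mu(\nu)}),\qquad
\sgn f(\rho,\pm\rho^\nu)=\pm\sgn\mu'(\nu).
\end{equation}

\noindent{\bf Claim 1.} {\it If $\mu'(\nu)>0$ for a regular $\nu<\nu^*$, then
$\mu(\lambda)\ge1+\lambda$ for $0\le\lambda\le\nu$.}

Indeed, for regular $\lambda<\nu$, monotonicity gives
$f(\rho,-\rho^\lambda)<f(\rho,-\rho^\nu)<0$. By \eqref{test}, $\mu'(\lambda)$ is
a positive integer. Since $\mu(0)=i_0\ge1$, the claim follows.

\medskip
The axis $\theta=0$ is either an orbit or is crossed in one direction only. So a
$0$-tail other than the axis has constant sign for small $\rho$. Call it
{\it outer} if it is negative, or if it is positive and no wall lies above it.

\medskip
\noindent{\bf Claim 2.} {\it If $\theta(\rho)$ is an outer $0$-tail, then
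$\mu'(\nu)>0$ and $\theta(\rho)=O(\rho^{1+\nu})$ for every regular $\nu<\nu^*$.
In particular, $\mu(\lambda)\ge1+\lambda$ for all finite $\lambda\le\nu^*$.}

We treat $\theta>0$; for $\theta<0$ use the curves $-\rho^\nu$ and reverse the
inequalities. By monotonicity and \eqref{far},
$\rho\theta'\le f(\rho,\delta)=O(\rho)$, so $\theta=O(\rho)$. Suppose that
$\theta=O(\rho^\lambda)$, and let $\nu<\min\{\lambda,\nu^*\}$ be regular. For
small $\rho$ we have $\theta<\rho^\nu$, with no wall in between. Hence
$$
\rho\theta'\le f(\rho,\rho^\nu).
$$
Since $\theta>0$ and $\theta(0+)=0$, the right side cannot be negative for all
small $\rho$. So $\mu'(\nu)>0$ by \eqref{test}, and Claim~1 shows that the right
side is $O(\rho^{1+\nu})$. Integration gives $\theta=O(\rho^{1+\nu})$. As $\nu$
may be taken arbitrarily close to $\min\{\lambda,\nu^*\}$, finitely many
repetitions reach any regular $\nu<\nu^*$. The last assertion follows from
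Claim~1 and the continuity of $\mu$.

\medskip
We now distinguish three situations.

\medskip
{\it Situation $N(H)=0$.} A $0$-tail exists by the shooting argument of Step~1,
which does not use the sign of $C_0$ when $G_0\equiv0$ and there are no walls.
We have $\tilde j_s=0$, and $\tilde j_0>0$ by \eqref{irr}. So $\mathcal N_H$ has
a last edge, of weight $\nu_H\le\nu^*$, and $K_{\nu_H}H$ has no real root at all.

Suppose that there are two $0$-tails. Each is either the axis or outer, so at
least one is outer. By Claim~2, both are $o(\rho^{\nu_H})$ and
$\mu(\nu_H)\ge1+\nu_H$. Differentiating \eqref{scale}, we find
$$
f'_\theta=O(\rho^{\mu(\nu_H)-\nu_H})=O(\rho)\qquad\text{for }|\theta|\le\rho^{\nu_H}.
$$
The difference $w$ of the two tails therefore satisfies $|w'|\le C|w|$ and
$w(0+)=0$. Gronwall's inequality gives $w\equiv0$. Hence $\eta_O=1$.

\medskip
{\it Situation $N(H)=1$ in case {\bf(J1)}.} If $\tilde j_s>0$, the wall is the
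axis and every $0$-tail is outer. Since $G\ne0$ on the wall, $j_s=0$. Thus
$\mu'(\nu)=-\tilde j_s<0$ for large $\nu$, and Claim~2 gives $\eta_O=0$. If
$\tilde j_s=0$, then $j_s>0$ and the axis is an orbit. All solutions between it
and the wall are $0$-tails, so $\eta_O=+\infty$. Theorem~\ref{T1} is proved.

\medskip
{\it Situation $N(H)=1$ in case {\bf(J2)}.} The wall is $\theta\sim c\rho^\kappa$
with $c>0$ and $\kappa\le\nu^*$. Let $q$ be the denominator of $\kappa$, and put
$R:=K_\kappa G/K_\kappa H$ and $z:=\theta/\rho^\kappa$. By \eqref{scale},
equation \eqref{ode} becomes
\begin{equation}\label{zeq}
\rho z'=\rho^{-\kappa}f(\rho,\rho^\kappa z)-\kappa z
=\rho^{\mu(\kappa)-\kappa}\big(R(z)+O(\rho^{1/q})\big)-\kappa z,
\end{equation}
locally uniformly where $K_\kappa H(z)\ne0$. By {\bf(Q)}, $c$ is not a root of
$K_\kappa G$. Since $R$ is a limit of increasing functions on $(0,c)$, it follows
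that $R(z)\to+\infty$ as $z\to c^-$.

Suppose first that $\mu(\kappa)>\kappa$, or that $\mu(\kappa)=\kappa$ and
$R(z)\le\kappa z$ somewhere in $(0,c)$. In the first case take any
$z_0\in(0,c)$. In the second take a point $z_0\in(0,c)$ where $R(z)-\kappa z$ is
negative or, if there is none, a zero, which is then a multiple zero. On the
curve
$$
z=z_0+\rho^{2/(3q)}
$$
the right side of \eqref{zeq} is at most $C\rho^{1/q}$. The curve itself has
$\rho z'=\frac{2}{3q}\rho^{2/(3q)}$, which is larger for small $\rho$. So
solutions between this curve and the wall stay there as $\rho$ decreases, and
$\eta_O=+\infty$.

Next we show that
\begin{equation}\label{last}
\mu(\kappa)\le\kappa\quad\Longrightarrow\quad\kappa=\nu^*\ \text{ and }\ R(0)>0.
\end{equation}
If there were a regular $\nu\in(\kappa,\nu^*)$, both curves $\theta=\pm\rho^\nu$
would lie below the wall, so $f(\rho,-\rho^\nu)<f(\rho,\rho^\nu)$. Then
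$\mu'(\nu)>0$ by \eqref{test}, and Claim~1 would give $\mu(\kappa)\ge1+\kappa$.
Hence $\kappa=\nu^*$, so that $R(0)=a_s/b_s$ and
$f(\rho,0)\sim R(0)\rho^{\mu(\kappa)}$. If $R(0)<0$, then $f<0$ for $\theta\le0$.
By \eqref{test}, $\mu'(\nu)>0$ for all regular $\nu<\nu^*$, and again
$\mu(\kappa)\ge1+\kappa$. This proves \eqref{last}.

Now suppose that $\mu(\kappa)<\kappa$, or that $\mu(\kappa)=\kappa$ and
$R(z)>\kappa z$ throughout $(0,c)$. By Claim~2 there is no outer $0$-tail, and
the axis is not an orbit. A $0$-tail would therefore lie between the axis and the
wall, where $0<z<c+o(1)$. In this region $\rho z'$ has a positive lower bound for
small $\rho$:
\begin{itemize}
\item If $\mu(\kappa)<\kappa$, this follows from \eqref{last} and
$f\ge f(\rho,0)\sim R(0)\rho^{\mu(\kappa)}$.
\item If $\mu(\kappa)=\kappa$, choose $c'\in(0,c)$ with $R(c')>\kappa c+1$. On
$[0,c']$ the function $R(z)-\kappa z$ has a positive minimum, and \eqref{zeq}
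applies. For $z\ge c'$, monotonicity gives $\rho^{-\kappa}f\ge R(c')+o(1)$, so
$\rho z'\ge1+o(1)$.
\end{itemize}
Integration gives $z\to-\infty$ as $\rho\to0$, a contradiction. So $\eta_O=0$.

When $\mu(\kappa)=\kappa$, the function $R(z)-\kappa z$ is positive at $0$ and
near $c$. It is therefore nonpositive somewhere in $(0,c)$ exactly when it has a
root there. We have proved {\bf(b)}, {\bf(c)} and the first assertion of
{\bf(a)}.

Finally, let $j_0>\tilde j_0$. The function $H$ changes sign exactly once on each
vertical segment, so $\tilde j_0$ is odd and $j_0$ is even. In particular,
$a_0a_s$ was not changed by the reflection. From $C_0>0$ we get $a_0b_0>0$, so
$f(\rho,-\delta)<0$ by \eqref{far}. If $\mu(\kappa)\le\kappa$, then
$f(\rho,0)>0$ by \eqref{last}. As $H\ne0$ for $\theta\le0$, the values
$G(\rho,-\delta)$ and $G(\rho,0)$ then have opposite signs, that is, $a_0a_s<0$.
This proves the second assertion of {\bf(a)} and completes the proof of
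Theorem~\ref{T2}. \hfill$\Box$

\begin{rmk}
Section~4 uses only \eqref{odd}, {\bf(Q)} and the results of section~3, all of
which are symmetric in $G$ and $H$. So Theorem~\ref{T2} remains true when $G$ and
$H$ are exchanged in {\bf(P2)} and {\bf(H1)}--{\bf(H4)}, as in
\cite[Remark~2.3]{ZCZ}.
\end{rmk}

\section{Applications}

The two examples justify the corrections in Remark~\ref{diff}. The first also
displays all three alternatives of Theorem~\ref{T2}.

\begin{eg}\label{E1}
Let $k\ge1$ be an integer and $\lambda>0$. Put $P:=x^2+y^2$ and
$D:=y^2+yP+P^2$, which is positive away from $O$. The system
$$
\dot x=D\,\big(x(y-P)+\lambda x^{k+1}y\big),\qquad
\dot y=D\,\big(y(y-P)-\lambda x^{k+2}\big)
$$
has an isolated singular point at $O$, with $m=4$ and
$$
H=\sin^3\theta-\rho^3,\qquad
G=-\lambda\rho^k\cos^{k+1}\theta\,(\sin^2\theta+\rho\sin\theta+\rho^2).
$$
The polygon $\mathcal N_G$ joins $(k,2)$ to $(k+2,0)$, and $\mathcal N_H$ joins
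$(0,3)$ to $(3,0)$. Thus {\bf(J2)} and {\bf(P2)} hold. So do {\bf(S)} and
{\bf(H3)}, with $j_*=1$ and $\tilde j_*=3$. Further,
$$
K_1G=-\lambda(z^2+z+1),\qquad K_1H=z^3-1,\qquad W_1=\lambda(z^2+z+1)^2,
$$
which gives {\bf(Q)}. We have $G_0\equiv0$, $C_0=\lambda>0$, $N(H)=1$,
$\kappa=c=1$, $\mu(1)=k-1$ and $R(z)=\lambda/(1-z)$. By Theorem~\ref{T2},
$\eta_O=0$ for $k=1$ and $\eta_O=+\infty$ for $k\ge3$. For $k=2$ we get
$\eta_O=+\infty$ if $\lambda\le1/4$ and $\eta_O=0$ otherwise.

Since $a_0a_s=\lambda^2>0$, \cite[Theorem~2.2]{ZCZ} would give $\eta_O=+\infty$
for every $k$ and $\lambda$. Its failure for $k=1$ can be seen directly. Dividing
\eqref{polar} by $\rho(\sin^2\theta+\rho\sin\theta+\rho^2)$, we obtain
$$
\dot\rho=\sin\theta-\rho,\qquad\dot\theta=-\lambda\cos^2\theta.
$$
The point $(0,0)$ is regular, and the orbit through it has $\dot\rho=0$ and
$\ddot\rho=-\lambda<0$ there. So no orbit approaches it from $\rho>0$.
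\end{eg}

\begin{eg}\label{E2}
For the system
$$
\dot x=xy^2+x^5,\qquad\dot y=2y^3+x^4y
$$
we have $G=\cos\theta\sin^3\theta$ and
$H=\sin^2\theta\,(1+\sin^2\theta)+\rho^2\cos^4\theta$. The polygon $\mathcal N_G$
is the point $(0,3)$, and $\mathcal N_H$ joins $(0,2)$ to $(2,0)$, with
$W_1=z^4+3z^2$. So {\bf(J1)}, {\bf(P1)} and {\bf(Q)} hold, and we are in subcase
{\bf(ib)} with $C_0=1$ and $N(G)=1$. Since $H>0$ for $\rho>0$, every orbit tends
to $O$ in backward time and there is no elliptic sector. The equation
$\dot\theta=\cos\theta\sin^3\theta$ shows that all orbits in $x>0$ do so in the
direction $\theta=0$. They form a p-tsector, so $\Sp=1$.
\end{eg}

\end{document}
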